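\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathcal{R}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\f{\mathbf{f}}

\begin{document}

\title{A bound on the CMB power asymmetry from the loop quantum cosmology bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Gaussian correlations inherited from the bounce of loop quantum cosmology (LQC) have been proposed as the origin of the dipolar power asymmetry of the cosmic microwave background (CMB). Existing calculations use a squeezed-limit projection and leave out the rapid oscillations of the bispectrum. We remove both approximations. The term so far identified with the dipole cancels identically. We prove that the true dipole is suppressed by $\chi/\tau$, the distance to last scattering over the conformal time between the bounce and the end of inflation. The bound has an explicit constant, holds for every wavelength of the modulating mode, and has optimal scaling in $\tau$. In LQC $\chi/\tau\lesssim10^{-2}$, so the published bispectra give a dipole well below cosmic variance. In a solvable example the quadrupolar modulation exceeds the dipolar one by about two orders of magnitude.
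\end{abstract}

\maketitle

\section{Introduction}

At large angular scales, one hemisphere of the cosmic microwave background (CMB) contains more power than the other. The effect is usually parametrized as \cite{gordon}
\be\label{mod}
T(\hat n)=(1+\vec A\cdot\hat n)\,T_{\rm iso}(\hat n)\,,
\ee
and {\em Planck} finds $|\vec A|=0.07\pm0.02$ for $\ell\le64$, with no comparable signal at smaller scales \cite{planck}. The significance is moderate, but the restriction to the longest observable wavelengths suggests a pre-inflationary origin.

Such an asymmetry can arise if observable modes couple to a super-Hubble ``spectator'' mode. The gradient of the spectator across the last scattering surface provides one mechanism \cite{ekc,ase,byrnes}. Schmidt and Hui proposed another, in which the $L$-th Legendre moment of the squeezed bispectrum produces a modulation of multipole order $L$ \cite{sh}.

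Agullo applied the second idea to loop quantum cosmology (LQC), where a bounce leaves perturbations in an excited state at the onset of inflation \cite{agullo} (see also \cite{zhu}). He reported a dipole of the observed size, at least ten times larger than the quadrupole. The bounce itself was later found to generate a large and rapidly oscillating bispectrum \cite{abs}. Agullo, Kranas and Sreenath used its envelope to account for several anomalies at once \cite{aks,aks2}. That non-oscillating template is excluded by {\em Planck} at $6.4\sigma$ \cite{vantent}, whereas the CMB bispectrum becomes negligible when oscillations are restored \cite{rs}. The proposal therefore depends on whether the {\em modulation} survives the oscillations. Some reduction is expected, and the omission of the oscillations has been identified as the main limitation of these calculations \cite{aww} (see \cite{review} for a recent review).

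In this paper we answer that question for the power asymmetry. We first obtain the dipole induced by an arbitrary bispectrum, with no squeezed approximation, Eqs.~(\ref{A})--(\ref{w}). The $L=1$ term used in \cite{agullo,aks,aks2} drops out of it. We then prove an upper bound on what remains, Eqs.~(\ref{bound}) and (\ref{main}), which includes the oscillations exactly and does not depend on the detailed form of the cubic Hamiltonian. It implies that the proposed mechanisms fall well short of the observed asymmetry.

Two earlier observations are closely related to ours. Odd Legendre moments of a squeezed bispectrum are subleading, and vanish in symmetric variables \cite{assassi}. And in the conformal rolling scenario, a long stage of free propagation is known to generate anisotropy in all even multipoles \cite{lrr}. Neither determines the dipole.

We use Planck units, and work to first order in the bispectrum.

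\section{LQC and the mode functions}
\label{s2}

The background is a flat universe containing a scalar field with potential $V\ge0$. It obeys the effective equation \cite{as}
\be
H^2=\frac{8\pi G}{3}\rho\left(1-\frac{\rho}{\rho_{\max}}\right),
\ee
with $\rho_{\max}\approx0.41$. We set $a=1$ at the bounce, so that the scale it imprints on perturbations is $k_{LQC}=\sqrt{8\pi G\rho_{\max}}$. Inflation ends at conformal time $\eta=0$, and the bounce occurs at $\eta=-\tau$.

The interval $\tau$ is bounded from below. Let $V_{\max}$ be the largest potential energy reached after the bounce, and $v=V_{\max}/\rho_{\max}$. The continuity equation $d\rho/d\ln a=-6(\rho-V)$ implies $\rho\le\rho_{\max}(a^{-6}+v)$. Hence $H^2\le k_{LQC}^2(a^{-6}+v)/3$, and
\be\label{tau}
k_{LQC}\,\tau\ge\sqrt3\int_1^{a_{\rm end}}\!\!\frac{a\,da}{\sqrt{1+va^6}}\ge2.42\,v^{-1/3}-1\,.
\ee
Here we substituted $y=v^{1/3}a^2$, and used $\int_0^\infty dy/\sqrt{1+y^3}=2.804$ and $a_{\rm end}\gg v^{-1/2}$.

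The bounce affects observable scales only if it is kinetic dominated. We take $V_{\max}\le10^{-11}$. For the mass $m=1.1\times10^{-6}$ of \cite{agullo} this allows $|\phi|\le4$, or up to a hundred $e$-folds of inflation. Then $k_{LQC}\tau>8300$. The comoving distance to last scattering is $\chi\approx14\,$Gpc, so $k_{LQC}\chi\approx78$ in \cite{agullo} and $k_{LQC}\chi\approx28$ in \cite{aks,vantent}. These values give, respectively,
\be\label{ratio}
\tau/\chi\gtrsim100\,,\qquad\tau/\chi\gtrsim300\,.
\ee

The time $\tau$ enters the curvature perturbation $\R$ through a phase. During slow-roll, $\R_k=\alpha_k\R_k^{\rm BD}+\beta_k\R_k^{{\rm BD}\star}$ \cite{aan}, where $\R^{\rm BD}_k=\sqrt{P_0}\,(1+ik\eta)e^{-ik\eta}$ and $P_0=2\pi^2A_s/k^3$. In the kinetic era the geometry depends only on $k_{LQC}(\eta+\tau)$. A vacuum chosen near or before the bounce therefore emerges from it as a combination $\tilde\alpha_ke^{-ik(\eta+\tau)}+\tilde\beta_ke^{ik(\eta+\tau)}$, with coefficients that are smooth functions of $k/k_{LQC}$, independent of $\tau$. Observable modes have $k\tau\gg1$, and propagate adiabatically from then until Hubble exit. Thus
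\be\label{modes}
\R_k(0)=\sqrt{P_0(k)}\,\big(\tilde\alpha_ke^{-ik\tau}+\tilde\beta_ke^{ik\tau}\big)\,.
\ee
Analytic approximations to the coefficients can be found in \cite{zhu2}. The interference of the two terms produces the familiar oscillations of $P_\R=|\R_k(0)|^2$. The spectrum $\mathcal P_\R=k^3P_\R/2\pi^2$ is enhanced for $k_I\lesssim k\lesssim k_{LQC}$, where $k_I$, a few times $1/\tau$, is the curvature scale at the onset of inflation.

\section{The bispectrum}
\label{s3}

A spectator mode with $\vec q=\vec k_1-\vec k_2$ changes the two-point function by \cite{lewis,sh}
\be\label{resp}
\delta\langle\R_{\vec k_1}\R^\star_{\vec k_2}\rangle=\K\,\R_{\vec q}\,,\qquad \K=\frac{B_\R(k_1,k_2,q)}{P_\R(q)}\,,
\ee
where $B_\R$ is the bispectrum. We describe the triangle by
\be
s=\frac{k_1+k_2}{2}\ge\frac q2\,,\qquad\nu=\frac{k_1-k_2}{q}\in[-1,1]\,.
\ee
In the squeezed limit $\nu\to\hat k_1\cdot\hat q$. Since $\K$ is symmetric in $k_1$ and $k_2$, it is even in $\nu$.

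Apart from local terms of slow-roll size, the tree-level bispectrum is a sum over cubic vertices of the form \cite{abs}
\be\label{inin}
\int d\eta\;\mathcal V(\eta)\;{\rm Im}\prod_{j=1}^3\R_{k_j}(0)\,\partial_\eta^{m_j}\R^\star_{k_j}(\eta)\,,
\ee
with $k_3=q$ and $m_j=0,1$. The factor $\mathcal V$ contains background functions, powers of the three wavenumbers, and the scalar products
\be
\vec k_{1,2}\cdot\vec q=q\left(s\nu\pm\frac q2\right),\quad \vec k_1\cdot\vec k_2=\frac{k_1^2+k_2^2-q^2}{2}\,.\nonumber
\ee
It is therefore a polynomial in $\nu$ whose coefficients are sums of factorized terms. Inserting (\ref{modes}), we find that $\K$ is a superposition of elementary kernels
\be\label{elem}
\K=S(q)\,\nu^n\,E(k_1)\,e^{ik_1t}\,W(k_2)+(k_1\leftrightarrow k_2)\,,
\ee
where $n\ge0$ is an integer and $t$ is real.

For a vertex acting around the bounce, $|t|\approx\tau$, and the envelope $E$ is a power of $k$ times a smooth function of $k/k_{LQC}$. For a vertex at a later time $\eta$, the phases of $\R^\star_k(\eta)$ combine with those in (\ref{modes}) to give $|t|=|\eta|$ or $2\tau-|\eta|$. We will assume no smoothness of $W$ and $S$, which absorb all remaining oscillations. The template of \cite{rs}, proportional to $\sin[(k_1+k_2+q)/k_I]$, is a special case with $|t|=1/k_I$.

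One cannot simply argue that the oscillations average to zero. For $q\ll s$, Eq.~(\ref{modes}) gives
\begin{align}\label{res}
\R_{k_1}(0)\R_{k_2}(0)\approx P_0\big[&\tilde\alpha^2e^{-2is\tau}+\tilde\beta^2e^{2is\tau}\nonumber\\
&+2\tilde\alpha\tilde\beta\cos(q\nu\tau)\big]\,.
\end{align}
The last term, which the template of \cite{rs} does not contain, has no oscillations in $s$. It hardly oscillates in $\nu$ either when $q\sim k_I$, which is where the spectator modes are largest.

\section{Non-Gaussian modulation}

The temperature multipoles are
\be\label{alm}
a_{\ell m}=4\pi i^\ell\int\frac{d^3k}{(2\pi)^3}\,\Delta_\ell(k)\,Y^\star_{\ell m}(\hat k)\,\R_{\vec k}\,.
\ee
It is convenient to rescale the transfer functions as $f_\ell=\sqrt{2/\pi}\,k\Delta_\ell$, and to collect two of them in a column vector $\f=(f_\ell,f_{\ell+1})^T$. With $\|g\|^2=\int_0^\infty dk\,|g|^2$, one has $C_\ell+C_{\ell+1}=\|\sqrt{P_\R}\,\f\|^2$.

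We define the dipolar modulation at multipole $\ell$ by
\be\label{est}
\vec A_\ell=\frac{3\int d\Omega\;\hat n\;\delta\langle T_\ell(\hat n)T_{\ell+1}(\hat n)\rangle}{(\ell+1)(C_\ell+C_{\ell+1})}\,,
\ee
where $T_\ell=\sum_ma_{\ell m}Y_{\ell m}$. This is the $L=1$ part of the covariance matrix, normalized to return $\vec A$ for the model (\ref{mod}). Appendix \ref{aA} shows that, for any kernel,
\begin{align}
\vec A_\ell&=\frac{3i}{C_\ell+C_{\ell+1}}\int\frac{d^3q}{(2\pi)^3}\,\hat q\,\R_{\vec q}\,I_\ell(q)\,,\label{A}\\
I_\ell(q)&=\int_{q/2}^\infty ds\int_{-1}^1d\nu\;w_\ell\;\K\,,\label{I}
\end{align}
with the weight
\begin{align}\label{w}
w_\ell={}&\frac{f_\ell(k_1)f_{\ell+1}(k_2)}{4q}\big[k_2P_\ell(c)-k_1P_{\ell+1}(c)\big]\nonumber\\
&+(k_1\leftrightarrow k_2)\,.
\end{align}
Here $c=\hat k_1\cdot\hat k_2=1-q^2(1-\nu^2)/2k_1k_2$, and $P_\ell$ are Legendre polynomials. The typical amplitude over realizations of the spectator is
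\be\label{rms}
A_1(\ell)\equiv\langle|\vec A_\ell|^2\rangle^{1/2}=\frac{3\left[\int\frac{dq}{q}\,\mathcal P_\R\,|I_\ell|^2\right]^{1/2}}{C_\ell+C_{\ell+1}}\,.
\ee

These expressions differ from those used in \cite{agullo,aks,aks2}. There, following \cite{sh}, one sets $\vec k_2=\vec k_1$ everywhere except in the kernel, which is expanded in $P_L(\hat k_1\cdot\hat q)$. Writing $T(\hat n)=\int\frac{d^3k}{(2\pi)^3}\Theta(\vec k,\hat n)\R_{\vec k}$, that approximation reads
\be\label{old}
\delta\langle T(\hat n)T(\hat n')\rangle\approx\!\int\!\frac{d^3k}{(2\pi)^3}\,\delta P(\vec k)\,\Theta(\vec k,\hat n)\,\Theta(-\vec k,\hat n')\,,
\ee
with $\delta P=\int\frac{d^3q}{(2\pi)^3}\K\R_{\vec q}$. It is correct at leading order for even $L$. The odd moments, however, give $\delta P(-\vec k)=-\delta P(\vec k)$. Their contribution to (\ref{old}) is {\em antisymmetric} under $\hat n\leftrightarrow\hat n'$, so it cannot be part of a temperature correlation function, and it cancels against the neglected terms. In (\ref{w}) it is the leading piece $-q\nu$ of the square bracket, which is removed by the symmetrization.

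What replaces it is simplest to see in the Sachs--Wolfe approximation, $\Delta_\ell\propto j_\ell(k\chi)$. For $P_\R\propto k^{-3}$, $\K=P_\R(s)\,g(q,\nu)$ and $q\chi\ll1$, Appendix \ref{aA} gives
\be\label{grad}
\vec A_\ell=\frac\chi2\int\frac{d^3q}{(2\pi)^3}\,i\vec q\;\R_{\vec q}\int_{-1}^1\frac{d\nu}{2}\,g(q,\nu)\,.
\ee
The dipole is then the gradient of the {\em monopole} of the kernel, as in the local models of \cite{ekc,ase}, however anisotropic $g$ may be.

\section{Bound on the dipole}

We can now state the main result. Associate with the envelope $E$ the length $\chi_\ell$ defined by
\be\label{chi}
\chi_\ell^2=\frac{\|\partial_k(E\f)\|^2+(\ell+1)^2\|E\f/k\|^2}{\|E\f\|^2}\,.
\ee
{\em For every kernel of the form (\ref{elem}) such that these norms and $\|W\f\|$ are finite, and for all $\ell$, $q$ and $t$,}
\be\label{bound}
|I_\ell(q)|\le\kappa_n\,\chi_\ell\,\min\Big(q,\frac1{|t|}\Big)\,|S(q)|\,\|E\f\|\,\|W\f\|\,,
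\ee
{\em where $\kappa_0=3/\sqrt2$, and $\kappa_n=3\sqrt2$ for all $n\ge1$.} The proof is given in Appendix \ref{aB}. It holds for arbitrary real transfer functions, and uses neither the squeezed limit nor an expansion in $1/t$.

Substituting in (\ref{rms}), we obtain
\be\label{main}
A_1(\ell)\le3\kappa_n\,\frac{\chi_\ell}{|t|}\,M_\ell\,,
\ee
where
\be\label{M}
M_\ell=\left[\int\frac{dq}{q}\,\mathcal P_\R\,|S|^2\right]^{1/2}\frac{\|E\f\|\,\|W\f\|}{C_\ell+C_{\ell+1}}\,.
\ee
For a superposition of elementary kernels the right-hand sides add, by Minkowski's inequality.

The number $M_\ell$ measures the strength of the coupling, and is insensitive to all phases. For $E=W=\sqrt{P_\R}$, it is the r.m.s.\ fractional change in the amplitude of perturbations that long spectators would cause if there were no oscillations.

The length $\chi_\ell$ is essentially $\chi$. For Sachs--Wolfe transfer functions, Appendix \ref{aB} shows that
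\be\label{chiSW}
\chi_\ell^2\le\Big(1+\frac1\ell\Big)\left(\chi^2+\frac{\|E'\f\|^2}{\|E\f\|^2}\right).
\ee
The envelopes of Sec.~\ref{s3} vary on the scales $k\gtrsim\ell/\chi$ and $k_{LQC}$, so the last term is a small correction except at the lowest multipoles.

The suppression has a geometric origin. Between the bounce and Hubble exit, perturbations travel a comoving distance $\tau$. Those we observe therefore interacted with the spectator on a thin shell of radius $\tau$, far outside the last scattering surface. A frozen mode $\vec k$ is made of waves that came from both $\tau\hat k$ and $-\tau\hat k$, so only the even multipoles of the spectator on that shell are transmitted. Our two hemispheres differ only because their shells are displaced by a distance of order $\chi$.

A solvable example makes this explicit. Take
\be\label{ex}
\K=2S(q)\sqrt{P_\R(k_1)P_\R(k_2)}\,\cos(q\nu\tau)\,,
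\ee
which has the angular structure of the last term in (\ref{res}). We use $P_\R\propto k^{-3}$ for observable modes, and Sachs--Wolfe transfer functions. Let $J_{\vec q}=S\R_{\vec q}$, with spectrum $\mathcal P_J$. For $q\chi\ll1$, Eq.~(\ref{grad}) gives
\be\label{exI}
I_\ell=\frac{\chi}{3\tau}\,\sin(q\tau)\,S(q)\,(C_\ell+C_{\ell+1})\,.
\ee
Both scalings in (\ref{bound}), $q$ and $1/|t|$, are thus attained.

The even multipoles follow from (\ref{old}), with $\delta P/P_\R=J(\tau\hat k)+J(-\tau\hat k)$. In the $\ell=\ell'$ entries of the covariance matrix, this acts as a modulating function $\delta P/2P_\R$. We normalize its quadrupole so that $A_2P_2(\cos\theta)$ has amplitude $A_2$. The mean squares are then
\begin{align}
A_1^2&=\frac{\chi^2}{\tau^2}\int\frac{dq}q\,\mathcal P_J\sin^2(q\tau)\,,\nonumber\\
A_2^2&=25\int\frac{dq}q\,\mathcal P_J\,j_2^2(q\tau)\,.
\end{align}
Consider $\mathcal P_J\propto1/q$, the infrared slope of the spectrum in \cite{agullo}. The required integrals are $\int_0^\infty dx\,x^{-2}\sin^2x=\pi/2$ and $\int_0^\infty dx\,x^{-2}j_2^2=\pi/105$. Both are dominated by $q\sim1/\tau$, and by (\ref{bound}) the modes with $q\chi\gtrsim1$ add only a fraction $O(\chi/\tau)$ to $A_1^2$. Therefore
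\be\label{hier}
\frac{A_1}{A_2}=\sqrt{\frac{21}{10}}\;\frac\chi\tau\lesssim0.015\,,
\ee
in contrast with the hierarchy $A_1\gtrsim10A_2$ of \cite{agullo}.

\section{Size of the asymmetry in LQC}

Equations (\ref{ratio}) and (\ref{main}) show that $A_1=0.07$ requires $2M_\ell\gtrsim1$, even for $\tau/\chi\approx100$ and the larger of the two constants. The coupling would have to change the power by more than $100\%$, before phases are taken into account, on average over the range $\ell\le64$. We now estimate the dipole for the two bispectra that have been proposed.

The LQC template of \cite{aks}, in the conventions of \cite{vantent}, is
\be
B_\R=-\frac65f_{\rm NL}\big[P_\R(k_1)P_\R(q)+2\,{\rm perm.}\big]\,e^{-\gamma k_t/k_{LQC}}\,,\nonumber
\ee
with $k_t=k_1+k_2+q$, $|f_{\rm NL}|=1663$ and $\gamma=0.647$. The spectrum is $\mathcal P_\R=A_s(q/k_{LQC})^{-0.7}$ down to $k_I=k_{LQC}/2000$, and falls as $q^2$ below that scale, with $A_s=2.34\times10^{-9}$. We restore the oscillations by multiplying this envelope by {\em any} convex combination of the phases $e^{i\tau(\pm k_1\pm k_2)+i\theta(q)}$.

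For super-Hubble spectators the term $P_\R(k_1)P_\R(k_2)$ is negligible. Then (\ref{main}) applies with $n=0$, $E=e^{-\gamma k/k_{LQC}}$, $|W|=P_\R E$ and $|S|\le\frac65|f_{\rm NL}|$. The first factor in (\ref{M}) is at most
\be
\frac65|f_{\rm NL}|\left[A_s\,2000^{0.7}\Big(\frac12+\frac1{0.7}\Big)\right]^{1/2}\approx1.9\,.\nonumber
\ee
To estimate the second factor, we take $P_\R\propto k^{-3}$ across the window of each multipole. We also use the large-$\ell$ Sachs--Wolfe form $|\f|^2\propto y/\sqrt{y^2-1}$, with $y=k\chi/\ell>1$. Since $\int_1^\infty dy\,y^{-p}/\sqrt{y^2-1}$ equals $1$ for $p=2$ and $3\pi/16$ for $p=5$,
\be
M_\ell\lesssim1.9\left[\frac{3\pi}{16}\,e^{-z}K_1(z)\right]^{1/2},\quad z=\frac{2\gamma\ell}{k_{LQC}\chi}\,,
\ee
where $K_1$ is a modified Bessel function.

We average over $\ell\le64$, that is $z\le2.96$, with a weight proportional to the number of modes. The Cauchy--Schwarz inequality and $\int_0^\infty dz\,zK_1=\pi/2$ give $\bar M\lesssim0.42$. With $\tau/\chi\gtrsim300$,
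\be\label{num1}
\bar A_1\lesssim0.01\qquad\mbox{(generated at the bounce)}\,.
\ee
Lowering $k_I$ all the way to $1/\tau$ would multiply this number by at most $1.7$. On the other hand, in the example (\ref{exI}) the bound exceeds the actual value by a factor of at least six.

Ref.~\cite{agullo} considers instead the non-Gaussianity generated during slow-roll from the excited state. These interactions extend to late times, so they must be integrated over $\eta$. This is done in Appendix \ref{aC} for the parameters of that paper, with the order-of-magnitude result
\be\label{num2}
A_1(\ell)\lesssim10^{-3}\qquad\mbox{(generated in slow-roll)}\,.
\ee

For comparison, a Gaussian sky with $N\approx65^2$ modes has a random dipolar modulation of r.m.s.\ amplitude $3/\sqrt{2N}\approx0.033$. Adding (\ref{num1}) in quadrature raises it by less than $5\%$. The observed asymmetry remains nearly as unusual as it is in the standard model.

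\section{Discussion}

We have computed the dipolar modulation of the CMB induced by a spectator mode, and bounded it for the oscillating bispectra that a pre-inflationary bounce produces. The oscillations record the distance that perturbations travel after they interact. The same phases that hide the LQC bispectrum from {\em Planck} \cite{rs} suppress the dipole by $\chi/\tau$. By (\ref{tau}), this factor is small because the bounce occurs far above the energy scale of inflation.

The results rest on different assumptions. Given the linear response (\ref{resp}), Eqs.~(\ref{A})--(\ref{w}) and the inequalities (\ref{bound}) and (\ref{main}) are exact. Their application to LQC uses the tree-level bispectrum and adiabatic propagation after the bounce. The numbers (\ref{num1}) and (\ref{num2}) are analytic estimates, based on Sachs--Wolfe transfer functions and published amplitudes. The bound concerns only the kernel, so it also applies if the spectator is another scalar field that couples to $\R$ near the bounce.

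An unsuppressed dipole needs a strong interaction with $|t|\lesssim\chi$, and we see three ways to obtain one. The interaction could act close to Hubble exit or after it, as in curvaton models \cite{ekc}. The bounce could occur at low density: for $k_{LQC}\chi=28$, Eq.~(\ref{tau}) allows $\tau\lesssim\chi$ only if $\rho_{\max}\lesssim2\times10^3\,V_{\max}$. Or the interaction could act in the contracting phase, a conformal time $\tau$ before the bounce, where the phase of $\R_k^\star(\eta)$ cancels that of the $\tilde\beta_k$ term in (\ref{modes}). We have not analyzed these possibilities.

Our bound does not constrain the even multipoles, including the monopole invoked in \cite{aks} to explain the lack of large-angle power. The last term in (\ref{res}) transmits them with no factor of $\chi/\tau$. If the bounce modulates the CMB appreciably, Eq.~(\ref{hier}) indicates that the anisotropy to look for is a quadrupolar dependence of the power spectrum on $\hat k$, confined to $k\lesssim k_{LQC}$.

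\appendix

\section{The dipole for a general kernel}
\label{aA}

For unit vectors $\hat a$ and $\hat b$, define
\be
\vec V(\hat a,\hat b)=(2\ell+1)(2\ell+3)\!\int\!\frac{d\Omega}{4\pi}\,\hat n\,P_\ell(\hat a\cdot\hat n)P_{\ell+1}(\hat b\cdot\hat n)\,.\nonumber
\ee
The recurrence $(2\ell+1)\mu P_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$ and the addition theorem give, with $c=\hat a\cdot\hat b$,
\be\label{V}
\hat a\cdot\vec V=(\ell+1)P_{\ell+1}(c)\,,\quad\hat b\cdot\vec V=(\ell+1)P_\ell(c)\,.
\ee
In particular, $\vec V(\hat a,\hat a)=(\ell+1)\hat a$. A term $Y^\star_{\ell m}(\hat a)Y_{\ell+1,m'}(\hat b)$ in $\langle a_{\ell m}a^\star_{\ell+1,m'}\rangle$ contributes $\vec V/4\pi$ to the integral in (\ref{est}). For the model (\ref{mod}) this covariance is $(C_\ell+C_{\ell+1})\int d\Omega\,\vec A\cdot\hat n\,Y^\star_{\ell m}Y_{\ell+1,m'}$, so $\vec A_\ell=\vec A$, as stated.

Using (\ref{resp}) and (\ref{alm}) instead, the integral in (\ref{est}) is
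\be
-4\pi i\int\frac{d^3q}{(2\pi)^3}\R_{\vec q}\int\frac{d^3k_1}{(2\pi)^3}\Delta_\ell(k_1)\Delta_{\ell+1}(k_2)\,\K\,\vec V(\hat k_1,\hat k_2)\,.\nonumber
\ee
Integration over the azimuth around $\vec q$ projects $\vec V$ on $\hat q$, and turns $d^3k_1$ into $2\pi k_1k_2\,ds\,d\nu$. By (\ref{V}),
\be\label{qV}
\vec q\cdot\vec V=(\ell+1)\big[k_1P_{\ell+1}(c)-k_2P_\ell(c)\big]\,.
\ee
Symmetrizing in $k_1$ and $k_2$ yields (\ref{A})--(\ref{w}).

For small $q$, the square bracket in (\ref{w}) is $-q\nu+(\ell+1)q^2(1-\nu^2)/2s+O(q^3)$. Therefore
\begin{align}
w_\ell=\frac q4\Big[&\nu^2\big(f_\ell f'_{\ell+1}-f'_\ell f_{\ell+1}\big)\nonumber\\
&+(1-\nu^2)\frac{\ell+1}{s}f_\ell f_{\ell+1}\Big]+O(q^3)\,,
\end{align}
with all functions evaluated at $s$. Only the weight has been expanded, so $q\tau$ is unrestricted.

For Sachs--Wolfe transfer functions, $f_\ell f'_{\ell+1}-f'_\ell f_{\ell+1}=\chi|\f|^2-2(\ell+1)f_\ell f_{\ell+1}/s$. We also have the standard integrals
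\begin{align}
\int_0^\infty\frac{dx}{x}\,j_\ell^2&=\frac1{2\ell(\ell+1)}\,,\nonumber\\
\int_0^\infty\frac{dx}{x^2}\,j_\ell\, j_{\ell+1}&=\frac1{3\ell(\ell+1)(\ell+2)}\,.\nonumber
\end{align}
For $P_\R\propto s^{-3}$ they imply $(\ell+1)\int ds\,P_\R f_\ell f_{\ell+1}/s=\chi(C_\ell+C_{\ell+1})/3$. Hence $\int ds\,P_\R w_\ell=q\chi(C_\ell+C_{\ell+1})/12$, independently of $\nu$, which gives (\ref{grad}).

\section{Proof of the bound}
\label{aB}

We fix $q$ and set $S=1$. The strategy is to write $I_\ell$ as a matrix element of a function of a radial Dirac operator. Waves proportional to $e^{ikt}$ split into approximate eigenvectors of this operator, with eigenvalues $\pm t$.

{\em Operator form.} Let $\psi_\ell(x)=xj_\ell(x)$. The Hankel transform
\be
(H_\ell g)(r)=\sqrt{2/\pi}\int_0^\infty dk\,\psi_\ell(kr)\,g(k)\nonumber
\ee
is real and unitary on $L^2(0,\infty)$. Consider a kernel $\K=U(k_1)W(k_2)+(k_1\leftrightarrow k_2)$. As usual for separable bispectra \cite{ks}, we write the momentum delta function as an integral over $\vec x=r\hat x$. Equation (\ref{alm}) then gives
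\begin{align}
\delta\langle a_{\ell m}a^\star_{\ell+1,m'}\rangle=\int&\frac{d^3q}{(2\pi)^3}\R_{\vec q}\int dr\,\varrho(r)\nonumber\\
&\times\int d\Omega_x\,e^{i\vec q\cdot\vec x}\,Y^\star_{\ell m}Y_{\ell+1,m'}\,.\nonumber
\end{align}
Here $\varrho=(\mathsf HW\f)^T\sigma_1(\mathsf HU\f)$, $\mathsf H={\rm diag}(H_\ell,H_{\ell+1})$, and $\sigma_i$ are the Pauli matrices. The projection (\ref{est}) selects the dipole $3ij_1(qr)\,\hat q\cdot\hat x$ of the plane wave, so $I_\ell=\int dr\,j_1(qr)\varrho(r)$.

Define the self-adjoint operator $\D=\mathsf H^{-1}r\sigma_1\mathsf H$. Since $j_1$ is odd, $j_1(qr)\sigma_1=j_1(qr\sigma_1)$, and hence
\be\label{op}
I_\ell=\int dk\;W\,\f^{\,T}j_1(q\D)\,U\f\,.
\ee
The recurrences
\be\label{rec}
\psi_\ell=\psi'_{\ell+1}+\frac{\ell+1}{x}\psi_{\ell+1}\,,\quad\psi_{\ell+1}=-\psi'_\ell+\frac{\ell+1}{x}\psi_\ell
\ee
and an integration by parts show that
\be\label{D}
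\D=i\sigma_2\,\partial_k+\sigma_1\frac{\ell+1}{k}\,.
\ee
This holds on smooth functions compactly supported in $(0,\infty)$. By closure, it holds on all $g$ such that $g$, $g'$ and $g/k$ are square integrable.

{\em An inequality for $j_1$.} From $j_1(x)=\frac12\int_{-1}^1d\mu\,\mu\sin(x\mu)$ we have $|j_1|\le1/2$. We also have $|\psi_1'|\le1$. For $|x|\le1$ this holds because $\psi_1'=\sin x-j_1$ is the difference of two numbers of the same sign and of modulus at most one. For $|x|\ge1$, we write $\psi_1'=(1-x^{-2})\sin x+x^{-1}\cos x$, whose square is at most $1-x^{-2}+x^{-4}\le1$. The identity
\be
y\,[j_1(x)-j_1(y)]=\psi_1(x)-\psi_1(y)-(x-y)j_1(x)\nonumber
\ee
then gives, for all real $r$ and $t\ne0$,
\be\label{lip}
|j_1(qr)-j_1(qt)|\le\frac{3}{2|t|}\,|r-t|\,.
\ee
The right-hand side is independent of $q$.

{\em The case $n=0$.} Take $U=Ee^{ikt}$ and $g=E\f$. Decompose $g=g_++g_-$, with $\sigma_2g_\pm=\mp g_\pm$. Equation (\ref{D}) implies
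\be
(\D\mp t)\,e^{ikt}g_\pm=e^{ikt}\,\D g_\pm\,.\nonumber
\ee
By the spectral theorem and (\ref{lip}),
\be
\big\|[\,j_1(q\D)\mp j_1(qt)]\,e^{ikt}g_\pm\big\|\le\frac3{2|t|}\|\D g_\pm\|\,.\nonumber
\ee
The two terms of $\D g_\pm$ lie in opposite eigenspaces of $\sigma_2$, because $\sigma_1$ anticommutes with $\sigma_2$. They are therefore orthogonal, and $\|\D g_+\|^2+\|\D g_-\|^2=\chi_\ell^2\|g\|^2$. Adding the two components, we obtain
\be
j_1(q\D)\,U\f=-j_1(qt)\,U\sigma_2\f+\xi\,,\quad\|\xi\|\le\frac{3\chi_\ell}{\sqrt2\,|t|}\|E\f\|\,.\nonumber
\ee
The first term does not contribute to (\ref{op}), since $\f^{\,T}\sigma_2\f=0$ at every $k$. The Cauchy--Schwarz inequality applied to the second gives
\be\label{n0}
|t\,I_\ell|\le\Lambda\equiv\frac3{\sqrt2}\,\chi_\ell\,\|E\f\|\,\|W\f\|\,.
\ee

{\em General $n$, and small $q$.} The constant $\Lambda$ does not depend on the phase of $W$. We may therefore apply (\ref{n0}) with $t$ replaced by any real $u$, and $W$ replaced by $We^{-ik(u-t)}$. By (\ref{I}), the corresponding value of $I_\ell$ is
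\begin{align}
h(u)&=\int_{-1}^1d\nu\,F(\nu)\,e^{iq\nu u}\,,\nonumber\\
F(\nu)&=2\int ds\;w_\ell\,E(k_1)W(k_2)\,e^{ik_2t}\,.\nonumber
\end{align}
The function $F$ is bounded. This follows from (\ref{qV}), the boundedness of $\vec V$, and the Cauchy--Schwarz inequality in $s$. Thus $p(u)=u\,h(u)$ is entire, of exponential type at most $q$, and bounded by $\Lambda$ on the real axis.

Bernstein's inequality \cite{boas} states that any such function satisfies $|p^{(n)}|\le q^n\Lambda$ on the real axis. From $h(u)=\int_0^1d\lambda\,p'(\lambda u)$ we obtain
\be\label{b1}
|h^{(n)}(u)|\le\frac{q^{n+1}\Lambda}{n+1}\,.
\ee
For $n\ge1$, the identity $uh^{(n)}=p^{(n)}-nh^{(n-1)}$ then gives
\be\label{b2}
|u\,h^{(n)}(u)|\le2q^n\Lambda\,.
\ee
Finally, the kernel (\ref{elem}) has $I_\ell=(iq)^{-n}h^{(n)}(t)$. Equations (\ref{n0})--(\ref{b2}) together prove (\ref{bound}).

{\em The length $\chi_\ell$.} For $g=(g_1,g_2)^T$, an integration by parts gives
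\be
\|\D g\|^2=\|g'\|^2+(\ell+1)\big[\,\ell\,\|g_1/k\|^2+(\ell+2)\|g_2/k\|^2\big]\,,\nonumber
\ee
so $\chi_\ell^2\|g\|^2\le(1+1/\ell)\|\D g\|^2$. In the Sachs--Wolfe case, (\ref{rec}) implies $\D(E\f)=\chi E\f+E'\,i\sigma_2\f$. The two terms are orthogonal at every $k$, and (\ref{chiSW}) follows.

\section{Dipole generated during slow-roll}
\label{aC}

Here we derive the estimate (\ref{num2}). As in \cite{agullo}, we consider spectators with $k_I\lesssim q\lesssim1/\chi$, and average over fast oscillations in $k\equiv s$. In the squeezed regime, the bispectrum of an excited state \cite{ap} gives
\be
\K=-\frac{4\epsilon\,kP_0(k)}{G_q(0)}\int_{\eta_0}^0d\eta\;{\rm Im}\,[G_{k_1}G_{k_2}G_q]+O(\epsilon)P_\R(k)\,.\nonumber
\ee
Here $\epsilon$ is the slow-roll parameter, $\eta_0$ is the onset of slow-roll, and
\be
G_k(\eta)=(\alpha_k+\beta_k)(\alpha_k^\star e^{ik\eta}+\beta_k^\star e^{-ik\eta})\,.\nonumber
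\ee
Note that ${\rm Im}\,G_q=\sin q\eta$ for any state.

Let $N=|\beta_k|^2$, and recall that $\alpha_k^\star\beta_k\propto e^{2ik\tau}$. Dropping the terms that oscillate in $k$ with frequency $2(\tau-|\eta_0|)$ or higher,
\begin{align}
G_{k_1}G_{k_2}\approx{}&(1+N)^2e^{2ik\eta}+N^2e^{-2ik\eta}-iq\nu N'\sin q\nu\eta\nonumber\\
&+2N(N+1)\big[\cos q\nu\eta+\cos q\nu(\eta+2\tau)\big].\nonumber
\end{align}
The first two terms integrate to $O(1/k)$, and only add to the unenhanced $O(\epsilon)$ part of $\K$.

For the remaining terms we use (\ref{grad}), with $P_\R=(1+2N)P_0$. This treats $g$ as independent of $k$ across the window of each multipole, which affects only factors of order one. The average over $\nu$ is
\begin{align}
\bar g={}&\frac{4\epsilon k}{(1+2N)G_q(0)}\int_{\eta_0}^0d\eta\,\Big\{qN'j_1(q\eta)\,{\rm Re}\,G_q\nonumber\\
&-2N(N+1)\sin q\eta\,\big[j_0(q\eta)+j_0(q\eta+2q\tau)\big]\Big\}\,.\nonumber
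\end{align}
The modulus of each Bessel function integrates to at most about $\lambda/q$. Here $\lambda=x$ for $x\le1$ and $\lambda=1+\ln x$ for $x>1$, with $x=q|\eta_0|$. Moreover, $|G_q|^2/G_q(0)$ and $1/G_q(0)$ are both bounded by $(|\alpha_q|+|\beta_q|)^2\le2+4N_q$. With $k|N'|\lesssim1+2N$ and $q\chi\lesssim1$, we find
\be
A_1\lesssim2\epsilon\,(1+4k\chi N)\left[A_s\int\frac{dq}q\,(2+4N_q)\,\lambda^2\right]^{1/2}.\nonumber
\ee
The values quoted in \cite{agullo} correspond to $N_k\lesssim4/(k\chi)$ and $|\eta_0|\approx36\chi$. Since $\int_0^\infty dx\,\lambda^2/x^2=6$, the integral is at most about $3.5\times10^3$. With $\epsilon\approx0.01$ and $A_s\approx2.2\times10^{-9}$, this gives $A_1\lesssim10^{-3}$.

\begin{thebibliography}{99}

\bibitem{gordon} C. Gordon, W. Hu, D. Huterer and T. Crawford, Phys. Rev. D {\bf 72}, 103002 (2005).

\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 571}, A23 (2014); {\bf 594}, A16 (2016).

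\bibitem{ekc} A. L. Erickcek, M. Kamionkowski and S. M. Carroll, Phys. Rev. D {\bf 78}, 123520 (2008).

\bibitem{ase} S. Adhikari, S. Shandera and A. L. Erickcek, arXiv:1508.06489.

\bibitem{byrnes} C. T. Byrnes, D. Regan, D. Seery and E. R. M. Tarrant, arXiv:1511.03129.

\bibitem{sh} F. Schmidt and L. Hui, Phys. Rev. Lett. {\bf 110}, 011301 (2013), arXiv:1210.2965.

\bibitem{agullo} I. Agullo, Phys. Rev. D {\bf 92}, 064038 (2015), arXiv:1507.04703.

\bibitem{zhu} T. Zhu, A. Wang, K. Kirsten, G. Cleaver and Q. Sheng, arXiv:1709.07479.

\bibitem{abs} I. Agullo, B. Bolliet and V. Sreenath, Phys. Rev. D {\bf 97}, 066021 (2018).

\bibitem{aks} I. Agullo, D. Kranas and V. Sreenath, Class. Quantum Grav. {\bf 38}, 065010 (2021), arXiv:2006.09605.

\bibitem{aks2} I. Agullo, D. Kranas and V. Sreenath, arXiv:2105.12993.

\bibitem{vantent} B. van Tent, P. C. M. Delgado and R. Durrer, arXiv:2212.05977.

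\bibitem{rs} Roshna K and V. Sreenath, JCAP {\bf 08} (2023) 014, arXiv:2301.05406; arXiv:2410.00614.

\bibitem{aww} I. Agullo, A. Wang and E. Wilson-Ewing, arXiv:2301.10215.

\bibitem{review} {\em Loop Quantum Cosmology: A Review of the Current Status}, arXiv:2612.10143.

\bibitem{assassi} V. Assassi, D. Baumann, E. Pajer, Y. Welling and D. van der Woude, arXiv:1505.06668, Appendix A.

\bibitem{lrr} M. Libanov, S. Ramazanov and V. Rubakov, arXiv:1102.1390.

\bibitem{as} A. Ashtekar and P. Singh, Class. Quantum Grav. {\bf 28}, 213001 (2011).

\bibitem{aan} I. Agullo, A. Ashtekar and W. Nelson, Class. Quantum Grav. {\bf 30}, 085014 (2013).

\bibitem{zhu2} T. Zhu, A. Wang, G. Cleaver, K. Kirsten and Q. Sheng, Phys. Rev. D {\bf 96}, 083520 (2017).

\bibitem{lewis} A. Lewis, JCAP {\bf 10} (2011) 026.

\bibitem{ks} E. Komatsu and D. N. Spergel, Phys. Rev. D {\bf 63}, 063002 (2001).

\bibitem{boas} R. P. Boas, {\em Entire Functions} (Academic Press, New York, 1954), Chap. 11.

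\bibitem{ap} I. Agullo and L. Parker, Phys. Rev. D {\bf 83}, 063526 (2011); J. Ganc, Phys. Rev. D {\bf 84}, 063514 (2011).

\end{thebibliography}

\end{document}
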